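\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hspace{5pt}\rule{4pt}{7pt}\vspace{2ex}}

\begin{document}

\title{Isometric bendings of the great sphere $\Sf^n$ in $\Sf^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $n\geq 2$, the great sphere $\Sf^n$ can be smoothly bent in $\Sf^{2n}$ through isometric embeddings that are not totally geodesic. Hence the rigidity theorem of Ferus is sharp in all dimensions.
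\end{abstract}

\section{Introduction}

A complete submanifold that has low codimension and the same constant positive curvature as its ambient space must be trivial. Let $\Sf^n$ denote the unit sphere. O'Neill and Stiel \cite{os} proved that an isometric immersion $\Sf^n\to\Sf^{n+p}$ is totally geodesic if $2p\leq n$, and in 1975 Ferus \cite{ferus} extended this to all $p\leq n-1$. See \cite{borisenko} and \cite{dt} for accounts of the subject. A local counterpart in product spaces appears in the classification of Manfio and Tojeiro \cite{mt}, according to which a hypersurface of $\Sf^n\times\R$, $n\geq 3$, with sectional curvature $1$ lies in a slice.

Rigidity fails for $p=n+1$, as one sees by restricting to $\Sf^n$ the isometric immersion of $\R^{n+1}$ onto a Clifford torus in $\Sf^{2n+1}$. This leaves only the codimension $p=n$. Ferus and Pinkall \cite{fp} found isometric immersions $\Sf^2\to\Sf^4$ that are not totally geodesic but, to the best of our knowledge, the question has remained open for every $n\geq 3$. Notice that one has to solve $n(n+1)/2$ equations for $2n$ unknown functions. Thus the problem is underdetermined for $n=2$, which is also the setting of the recent existence theorem for surfaces in $\R^4$ in \cite{openai}, whereas it is determined for $n=3$ and overdetermined for $n\geq 4$.

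In this paper we settle the remaining codimension. For every $n\geq 2$ we construct a smooth family of isometric immersions $f_t\colon\Sf^n\to\Sf^{2n}$ such that $f_0$ is the totally geodesic inclusion and the image of $f_t$ lies in an open hemisphere for $t\neq 0$. Therefore, the great sphere is the only isometric image of $\Sf^n$ in $\Sf^{n+p}$ if and only if $p\leq n-1$, and it becomes flexible among embeddings as soon as $p=n$.

The idea is to produce flat submanifolds of dimension $m$ and codimension $m$ that need one of their coordinates only on a compact set. A suitable section of such a submanifold, taken far from that set, gives the desired sphere. We obtain these submanifolds by induction on $m$ from a single two-dimensional example, which is built from an explicit solution and two smoothed curved creases. The passage from flat submanifolds to the sphere is a version of Pogorelov's transformation \cite{pogorelov}, and the flat problem is the Monge--Amp\`ere system known from the low regularity theory (see \cite{il}). The use of functions with disjoint supports to economize coordinates goes back to Blanu\v sa \cite{blanusa}, and our formula for the creases is of Ribaucour type (cf.\ \cite{dt}).

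\section{Preliminaries}

All maps are $C^\infty$, and points of $\R^m$ are denoted by $u$. We say that a map $\zeta\colon U\subset\R^m\to\R^p$ is \emph{flat} if there exists $\tau\colon U\to\R^m$, called a \emph{companion} of $\zeta$, such that
\be\label{eq:flat}
|d\zeta|^2=2\<du,d\tau\>
\ee
as quadratic forms. This means that $(u-\tau/2,\zeta)\colon U\to\R^{m+p}$ induces the same metric as $u+\tau/2\colon U\to\R^m$. Flatness is preserved if $\zeta$ is multiplied by a constant, composed with an isometry of $\R^p$, or added to an affine map.

For $m=p=2$ we write $u=(x,y)$ and regard $\zeta$ as complex valued, with $\<z,z'\>=\re(z\bar z')$. If $U$ is simply connected, Saint-Venant's compatibility condition for (\ref{eq:flat}) shows that $\zeta$ is flat if and only if
\be\label{eq:MA}
\<\zeta_{xx},\zeta_{yy}\>-|\zeta_{xy}|^2=\det\Hess\re\zeta+\det\Hess\im\zeta=0.
\ee
In that case the companion is unique up to an infinitesimal rigid motion.

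Homogeneous flat maps give bendings of the great sphere:

\begin{proposition}\label{prop:pog}
Let $\zeta\colon\Sf^n\to\R^p$ and $\tau\colon\Sf^n\to\R^{n+1}$, $n\geq 2$, satisfy
\be\label{eq:cone}
|\zeta|^2=2\<u,\tau\>\quad\mbox{and}\quad |d\zeta|^2=2\<du,d\tau\>.
\ee
Then there is a smooth family of isometric immersions $f_t\colon\Sf^n\to\Sf^{n+p}$, $t\in\R$, with $f_0$ the totally geodesic inclusion. If some component of $\zeta$ has no zeros, then $f_t(\Sf^n)$ lies in an open hemisphere for $t\neq0$.
\end{proposition}

\proof The first equation gives $\<\zeta,d\zeta\>=\<du,\tau\>+\<u,d\tau\>$. Hence (\ref{eq:cone}) also holds on $\R^{n+1}\setminus\{0\}$ for the extensions of $\zeta$ and $\tau$ that are homogeneous of degree one. Set
$$
g_t=u+t^2\tau/2,\qquad F_t=(u-t^2\tau/2,\;t\zeta).
$$
Then $|g_t|=|F_t|$ and $|dg_t|=|dF_t|$. Since $2u$ is the sum of $g_t$ and the $\R^{n+1}$-component of $F_t$, we have $|g_t|\geq|u|$ and $|dg_t|\geq|du|$. Thus $g_t/|g_t|$ restricts to a local diffeomorphism of $\Sf^n$, hence to a diffeomorphism. It induces the same metric as $F_t/|F_t|$, so we can take $f_t=(F_t/|F_t|)\circ(g_t/|g_t|)^{-1}$.\qed

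We call a map $h$ \emph{tame} if its tangent affine maps form a bounded set, that is, if $dh$ and $h-dh(u)$ are bounded. Compositions of tame maps are tame. A real function is \emph{conical} if it is tame and tends to $+\infty$ at infinity.

\section{A basic lemma}

We describe flat maps into $\C$ as envelopes of their tangent affine functions. Let $\A$ be the space of real affine functions on $\R^2$. The linear part of $Z\in\A\otimes\C$ is written as $dZ=Z_x\,dx+Z_y\,dy$. In the sequel $I=[-s_0,s_0]$, and $\kappa$ is a real function on $I$.

A \emph{ruled family} is a curve $Z\colon I\to\A\otimes\C$ such that
\be\label{eq:ruled}
Z'=\kappa e^{i\a}L,\qquad \a'=\kappa\gamma,
\ee
where $\a,\gamma\colon I\to\R$ and $L\colon I\to\A$ are smooth, with $dL\neq0$. The lines $L(s)=0$ are its \emph{rulings}, and $e^{i\a}$ is its \emph{bending direction}. Suppose that segments of the rulings fill a domain in a one-to-one way, and that $L'(s)$ has no zero on the segment corresponding to $s$. Setting $\zeta=Z(s)$ on that segment defines a map whose tangent affine function there is $Z(s)$. It satisfies (\ref{eq:MA}), because $\Hess\zeta=\kappa e^{i\a}dL\otimes ds$.

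Now let $Z\colon I\times J\to\A\otimes\C$, where $J$ is an interval, satisfy
\be\label{eq:net}
Z_s=\kappa e^{i\a}L,\qquad Z_t=ie^{i\a}W,\qquad \a_s=\kappa\gamma,
\ee
with $L,W\colon I\times J\to\A$ having linearly independent linear parts. Given functions $T\colon[t_0,t_1]\to J$ and $\eta_0\colon[t_0,t_1]\to\R$, consider the linear Goursat problem
\be\label{eq:goursat}
\xi_t=-T'\gamma\eta,\qquad \eta_s=\kappa\a_t\xi,\qquad \xi(s,t_0)=0,\qquad\eta(0,t)=\eta_0(t).
\ee
It has a unique smooth solution on $I\times[t_0,t_1]$. Here and in the next lemma $\a$, $\a_t$, $\gamma$, $L$ and $W$ are evaluated at $(s,T(t))$.

\begin{lemma}\label{le:basic}
Set $\tilde L=L+\xi$ and $\tilde W=W+\eta$, and let $P(s,t)\in\R^2$ be the common zero of these affine functions.
\begin{itemize}
\item[$(i)$] There is a complex function $Y(s,t)$, vanishing for $t=t_0$, such that $\tilde Z=Z(s,T(t))+Y$ satisfies
$$\tilde Z_s=\kappa e^{i\a}\tilde L,\qquad \tilde Z_t=iT'e^{i\a}\tilde W.$$
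\item[$(ii)$] $P$ is an immersion if and only if neither $\tilde L_s$ nor $\tilde W_t$ vanishes at $P$.
\item[$(iii)$] If $P$ is an embedding, then $\zeta(P)=\tilde Z(P)$ defines a solution of (\ref{eq:MA}) whose tangent affine function at $P$ is $\tilde Z$. On an interval where $T$ is constant, $\tilde Z$ is a ruled family independent of $t$.
\end{itemize}
\end{lemma}

\proof By (\ref{eq:goursat}), the form $e^{i\a}(\kappa\xi\,ds+iT'\eta\,dt)$ is closed and vanishes along $t=t_0$. We take for $Y$ its primitive.

From $Z_{st}=Z_{ts}$ we get $W_s=\kappa\a_tL$, hence $\tilde W_s=\kappa\a_t\tilde L$ vanishes at $P$. Differentiating $\tilde L(P)=\tilde W(P)=0$ gives
$$
dW(P_s)=0,\qquad dL(P_s)=-\tilde L_s(P),\qquad dW(P_t)=-\tilde W_t(P),
$$
which proves $(ii)$. Since $\tilde Z_s$ and $\tilde Z_t$ vanish at $P$, the differential of $\zeta$ is the linear part of $\tilde Z$. Thus
$$
e^{-i\a}\Hess\zeta=\kappa\,dL\otimes ds+iT'\,dW\otimes dt.
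$$
The real and imaginary parts have rank at most one, and (\ref{eq:MA}) follows. The last assertion is clear from $(i)$ and (\ref{eq:goursat}).\qed

\section{Creases}

In this section we fold a ruled flat map along a curve into another one, and smooth out the fold. Let $\zeta$ be defined by a ruled family $Z$, and set $N=-ie^{i\a}$. Let $k\colon I\to\C$ and $w\colon I\to\A$ satisfy
\be\label{eq:kw}
k'=\kappa re^{i\a},\qquad w'=-2\kappa\<k,e^{i\a}\>L,
\ee
for some smooth real function $r$. We assume that:
\begin{itemize}
\item[$(a)$] the line $w(s)=0$ meets the ruling $L(s)=0$ transversally, at a point $\Gamma(s)$ of the segment used to define $\zeta$, and $\zeta$ is defined near $\Gamma(s)$;
\item[$(b)$] $K=tk+(1-t)N$ does not vanish for $0\leq t\leq1$;
\item[$(c)$] near the endpoints of $I$ we have $\kappa=0$, $N=1$, and $k$ is real.
\end{itemize}
We also regard $w$ as the function near $\Gamma$ that agrees with $w(s)$ on the ruling $L(s)=0$. Its differential there is the linear part of $w(s)$, because $w'$ is a multiple of $L$. Thus $\Gamma$ is a regular arc of the zero set of $w$. Near its ends $\Gamma$ is straight, and both $\zeta$ and $w$ are affine.

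\begin{lemma}\label{le:crease}
There is a strip around $\Gamma$ on which, for every small $\delta>0$, there exists a flat map $\zeta^\delta$ with the following properties:
\begin{itemize}
\item[$(i)$] $\zeta^\delta=\zeta$ on the side $w\geq0$.
\item[$(ii)$] On the side $w<0$, outside a layer of width $O(\delta)$, it is defined by a ruled family $Z+w/\bar k+Y$, where $Y\colon I\to\C$. The bending direction of this family is $-e^{-i\a}k/\bar k$, and its rulings are parallel to the lines $L+rw/|k|^2=0$.
\item[$(iii)$] Near the ends of $\Gamma$, the difference $\zeta^\delta-\zeta$ is a real function of $w$.
\item[$(iv)$] $d\zeta^\delta$ is bounded independently of $\delta$.
\end{itemize}
\end{lemma}

\proof For $0\leq t\leq1$ set $\hat Z=Z+tw/\bar K$ and
$$
e^{i\hat\a}=-e^{-i\a}K/\bar K=e^{i\a}-2\<K,e^{i\a}\>K/|K|^2.
$$
We have
$$
K_s=\kappa\big(tr+(1-t)\gamma\big)e^{i\a},\qquad K-tK_t=N,\qquad \<K,e^{i\a}\>=t\<k,e^{i\a}\>.
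$$
Together with (\ref{eq:kw}), these give $\hat Z_s=\kappa e^{i\hat\a}\hat L$ and $\hat Z_t=ie^{i\hat\a}\hat W$, where
$$
\hat L=L+t\big(tr+(1-t)\gamma\big)\frac{w}{|K|^2},\qquad \hat W=-\frac{w}{|K|^2}.
$$
Moreover, $\hat\a_s$ is a smooth multiple of $\kappa$. Hence $\hat Z$ satisfies (\ref{eq:net}), and it agrees with $Z$ for $t=0$. The common zero of $\hat L$ and $\hat W$ is $\Gamma(s)$ for all $t$, and at that point $\hat L_s=L'\neq0$.

We apply Lemma \ref{le:basic} to $\hat Z$ on $[t_0,t_1]=[-1,2]$. Take $T$ with values in $[0,1]$, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$, and take $\eta_0=-\delta e^{\Lambda t}$. Let $M$ be the maximum of $|\eta/\eta_0|$. Integrating the two equations in (\ref{eq:goursat}) shows that $|\xi|$ and $|\eta-\eta_0|$ are at most $CM|\eta_0|/\Lambda$, where $C$ does not depend on $\Lambda$ or $\delta$. Thus $M\leq2$ for large $\Lambda$. Differentiating the second equation with respect to $t$ and integrating in $s$, we then get $\eta_t-\eta_0'=O(|\eta_0|)$. Therefore
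$$
\eta=\eta_0\big(1+O(1/\Lambda)\big),\qquad \eta_t=\Lambda\eta_0\big(1+O(1/\Lambda)\big),
$$
and we can fix $\Lambda$ so that $(|K|^2\eta)_t<0$, with $K$ evaluated at $(s,T(t))$. Now $\xi$, $\eta$ and $Y$ are $\delta$ times fixed functions.

Since $\tilde W=(|K|^2\eta-w)/|K|^2$, we have $\tilde W_t(P)<0$. As $\delta\to0$, the curves $P(\cdot,t)$ converge smoothly to $\Gamma$, so $\tilde L_s(P)\neq0$ for small $\delta$. Thus $P$ is an immersion. The curves $P(\cdot,t)$ are graphs over $\Gamma$ in a tubular neighborhood and move monotonically with $t$, hence $P$ is an embedding.

For $t\leq0$ we have $\tilde Z=Z$, and $w(P)=\eta_0$ is negative and decreasing. So the map given by Lemma \ref{le:basic} continues $\zeta$ into the side $w<0$. For $t\geq1$ it is defined by the ruled family in $(ii)$. The rulings of this family converge smoothly to the lines $\hat L(s,1)=0$, and therefore extend the map to a strip independent of $\delta$. This proves $(i)$, $(ii)$ and $(iv)$.

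Near the endpoints of $I$, the functions $w$, $K$, $\eta$ and $\tilde Z$ do not depend on $s$. The curves $P(\cdot,t)$ are then level lines of $w$. Since $e^{i\hat\a}=i$ there, $\tilde Z_t$ is real, and $(iii)$ follows.\qed

By a \emph{band} we mean a half-strip on which a map is the sum of an affine map and a real function of the distance to one of the sides. By $(iii)$, if $\zeta$ is affine along the half-lines that prolong $\Gamma$, then the crease can be continued to infinity along two bands, with affine maps on both sides of them. This continuation does not change $\im\zeta$.

\section{Examples in dimension two}

We first construct an entire flat map that is cylindrical on a half-plane and real outside a half-strip.

\begin{proposition}\label{prop:seed}
There exist a flat map $\zeta\colon\R^2\to\C$ and positive constants $b$, $b_0$, $D$, $R$ such that:
\begin{itemize}
\item[$(i)$] For $y\leq1$ we have $\zeta=f(x)$, with $\re f\leq0$. There $\zeta$ is defined by a ruled family with vertical rulings, continued as an affine map on both sides. The bending direction is never $-i$, and near the endpoints of $I$ it equals $i$ and $\kappa=0$.
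\item[$(ii)$] Outside the half-strip $\{|x|\leq R,\ y\leq R\}$, the map $\zeta$ is real, and it is affine on each of the finitely many regions left by three bands.
\item[$(iii)$] $-\re\zeta-\max\{b|x|,\,Dy-b_0|x|\}$ is bounded.
\end{itemize}
\end{proposition}

\proof All objects below are symmetric with respect to $(x,s)\mapsto(-x,-s)$, so we mostly discuss the side $x\geq0$.\vspace{1ex}

\noindent\emph{Step 1: an explicit solution.} Fix a nonincreasing function $q\colon\R\to[0,1/4]$ that is positive exactly on $(-\infty,1)$, and set $Q(y)=\int_0^yq^3$. Let $\lambda$ and $a=\rho e^{i\theta}$ be the solutions of
$$
\lambda'=\lambda^2+3q^2,\qquad a'=(\lambda+iq)a,
$$
with $\lambda=\theta=0$ and $\rho=1$ for $y\geq1$. They exist on a neighborhood of $[0,\infty)$, and on $[0,\infty)$ both $\lambda$ and $\theta$ take values in $[-1/4,0]$. Let $\chi$ be a function equal to $1$ for $y\leq2$ and to $0$ for $y\geq3$. Define $c(y)$ by
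$$
c''=i\chi\beta a,\qquad \beta=\rho^{-2}\big(4Q^2+Q(2\lambda q-q')-q^4\big),
$$
and $c=0$ for $y\geq3$. For the map
$$
\zeta=x^2a(y)+c(y)
$$
we have $\zeta_{xx}=2a$, $\zeta_{xy}=2x(\lambda+iq)a$ and
\be\label{eq:hess}
\zeta_{yy}=\big(2x^2(\lambda^2+q^2)+i\,(x^2(q'+2\lambda q)+\chi\beta)\big)a.
\ee
Hence (\ref{eq:MA}) holds.

Let $\U$ be the U-shaped curve $\rho^2x^2=Q(y)$. Its vertex is the origin, and for $y\geq1$ it consists of the half-lines $x=\pm x_1$, where $x_1=\sqrt{Q(1)}$. Along its right half $x=\sqrt Q/\rho$ is a function of $y$, with $x'=x(q^3/2Q-\lambda)$. For $0<y<1$, a direct computation with (\ref{eq:hess}) gives
\be\label{eq:char}
\frac{d}{dy}\zeta_x=\frac{xq}{Q}(q^2+2iQ)\,a,\qquad \frac{d}{dy}\zeta_y=\mu\,\frac{d}{dy}\zeta_x
\ee
along $\U$, where $\mu=\omega+x\lambda$ and $\omega=2xQ/q$. Notice that $\omega$ is increasing and tends to $+\infty$ as $y\to1$.

From each point of $\U$ we draw a ray, with direction $(\mu,-1)$ for $0<y<1$, $(0,-1)$ at the vertex, and $(1,0)$ for $y\geq1$. For $0<y<1$, the ray reaches the height $y-d$ at the abscissa $x+\mu d$. The derivative of this abscissa with respect to $y$, with $y-d$ fixed, is
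\be\label{eq:focus}
x'+\mu+\mu'd=\frac{xq^3}{2Q}(1+\lambda d)+\omega+(\omega'+3xq^2)\,d,
\ee
which is positive for $0\leq d\leq3$. Hence the rays fill the part of $\{y\geq-2\}$ outside $\U$ in a one-to-one way.\vspace{1ex}

\noindent\emph{Step 2: a ruled extension across $\U$.} The real and imaginary parts of $\Hess\zeta$ are linearly independent along $\U\cap\{y\leq2\}$. Indeed, $\zeta_{xx}/a=2$, while $\im(\zeta_{xy}/a)\neq0$ for $0<y<1$, and $\im(\zeta_{yy}/a)=\beta\neq0$ at the remaining points. The determinant does not vanish on any plane of symmetric $2\times2$ matrices. So, by (\ref{eq:MA}), the quadratic form $e\mapsto\det\<\Hess\zeta,e\>$ on $\C$ is nonzero and traceless, and has two orthogonal null lines. It follows that near this arc
$$
\Hess\zeta=e^{i\a}(\pm\ell_1^2\pm i\ell_2^2)
$$
for a smooth function $\a$ and independent smooth one-forms $\ell_1$ and $\ell_2$. For $y\geq1$ we have $\Hess\zeta=i\chi\beta\,dy^2+2\,dx^2$, and we take $\a=\pi/2$, with $\ell_1$ proportional to $dy$ and $\ell_2$ to $dx$. By (\ref{eq:char}), the curve $\U$ is tangent to $\ker\ell_2$, the rays are tangent to $\ker\ell_1$, and along $\U$ we have
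\be\label{eq:alpha}
\a=\theta+\arg(q^2+2iQ)\in[-1/4,\pi/2].
\ee

Choose coordinates $(s,t)\in I\times J$ near $\U\cap\{y\leq4\}$ with $s$ constant along $\ker\ell_1$ and $t$ constant along $\ker\ell_2$, using horizontal and vertical lines for $y\geq1$. We arrange that $\U=\{t=0\}$, that $t$ increases outwards, and that $s$ has the sign of $x$. The tangent affine functions $Z(s,t)$ of $\zeta$ then satisfy (\ref{eq:net}), with $\kappa=\chi$, with $\gamma=0$ for $y\geq1$, and with the lines $L(s,0)=0$ containing the rays.

Let $m(s)\neq0$ be the value of $W_t(s,0)$ at the corresponding point of $\U$. For small $\delta>0$, apply Lemma \ref{le:basic} on $[-2\delta,2\delta]$ with
$$
T=t\ \mbox{ for } t\leq-\delta,\qquad T=0\ \mbox{ for } t\geq\delta,\qquad 0\leq T'\leq1,
$$
and $\eta_0=m(0)(t-T)$. By (\ref{eq:goursat}), the functions $\xi$, $\xi_s$, $\eta-\eta_0$ and $\eta_s$ are $O(\delta^2)$, and $\eta_t-\eta_0'=O(\delta)$. Hence the curves $P(\cdot,t)$ are $C^1$-close to $\U$, we have $\tilde L_s(P)\neq0$, and
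$$
\tilde W_t(P)=T'm(s)+(1-T')m(0)+O(\delta)\neq0.
$$
So $P$ is an embedding. The resulting flat map agrees with $\zeta$ for $t\leq-\delta$. For $t\geq\delta$ it is defined by a ruled family, whose rulings are the lines $L(s,0)+\xi=0$.

The function $L_s(s,0)$ is bounded away from zero on the parts of the rays in $\{y\geq-2\}$. On compact sets this follows from (\ref{eq:focus}), using $x$ as parameter near the vertex. For the nearly horizontal rays it follows since (\ref{eq:focus}) is at least $\mu$, and for the horizontal ones it is clear. Since $\xi$ and $\xi_s$ are small, and vanish for $y\geq1$, the displaced rays still fill the rest of $\{y\geq-1\}$ in a one-to-one way, with $\tilde L_s\neq0$.

For $y\geq1$ we have $\a=\pi/2$ and $\xi=0$, and $\tilde W$ does not depend on $s$. Hence the new map has the form $c(y)+h(x)$ there, with $h$ real, and this formula extends it to all $y\geq1$. We have thus obtained a flat map on $\{y\geq-1\}$, which we again call $\zeta$. For $y\geq3$ it equals $h(x)$, and $h=b_0|x|+\mbox{const}$ for large $|x|$, where $b_0=2x_1$.

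From now on $Z(s)$ denotes the ruled family just obtained. Its bending direction is given by (\ref{eq:alpha}), and its slopes $Z_x$ and $Z_y$ are those of the explicit solution along $\U$. In particular, $\re Z_x=2x\rho\cos\theta$ has the sign of $s$. Near the endpoints of $I$ we have $\kappa=0$, $Z_x=\pm b_0$ and $Z_y=0$.\vspace{1ex}

\noindent\emph{Step 3: a crease that makes the rulings vertical.} For a large constant $D$ set $k=D-Z_y$, so that $r=-L_y$ in (\ref{eq:kw}). Let $w$ solve (\ref{eq:kw}) with $w(0)=|k(0)|^2(y+1/2)$. Then $w_y=|k|^2$ for all $s$, since both sides have the same derivative. As $D\to\infty$, the coefficients of $w$ satisfy
\be\label{eq:w}
w=D^2(y+1/2)+O(D),\qquad w_x=-2D\re Z_x+O(1).
\ee

We claim that $w(s)$ has a simple zero in $\{y>-1\}$ on the corresponding ray. It is positive at the initial point by (\ref{eq:w}). Fix $y_*<1$ such that $\mu>0$ on $[y_*,1)$. For the rays issuing from heights at most $y_*$, the claim follows from the first formula in (\ref{eq:w}) and compactness. Along any other ray on the right side, $x$ is positive and increases, $y$ does not increase, and $w_x<0<w_y$. Thus $w(s)$ decreases at a nonzero rate. It tends to $-\infty$ if the ray is horizontal, and otherwise it is negative at the height $-1$. This proves the claim, which is condition $(a)$ of Section 4.

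Condition $(b)$ holds because $\arg k=O(1/D)$ and $\arg N\in[-\pi/2-1/4,0]$. Condition $(c)$ holds with $k=D$. Since $w_y>0$, the curve $\Gamma$ is a graph over the $x$-axis, and the side $w>0$ lies above it. Its ends point upwards and outwards in the regions where $\zeta$ is affine. We apply Lemma \ref{le:crease} and continue the crease along two bands.

Below the crease the rulings are vertical, because $L_y+rw_y/|k|^2=0$, and the slope in $y$ is $Z_y+w_y/\bar k=D$. So the new map extends to the whole plane, and below the crease it has the form $Dy+f(x)$. Its bending direction there has argument $\pi-\a+O(1/D)$, hence is never $-i$, and it equals $i$ near the endpoints of $I$. For large $x$ the function $f$ is real and
$$
f'=b_0+w_x/D=-b_0+O(1/D)=:-b<0.
$$

Finally, subtract $Dy$ from $\zeta$, translate the plane vertically, and add a real constant to $\zeta$. This gives $(i)$ and $(ii)$, the three bands being those of the crease and the one where $h''\neq0$. Up to bounded terms, $\zeta$ equals $b_0|x|-Dy$ above the crease and $-b|x|$ below it, which gives $(iii)$.\qed

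A second crease yields the example that will be used in the inductive step.

\begin{proposition}\label{prop:half}
On the half-plane $H=\{(v,z):z\geq0\}$ there exist maps $G=(G_1,G_2,G_3)\colon H\to\R^3$ and $\sigma\colon H\to\R$ satisfying
\be\label{eq:G}
|dG|^2=dz^2+2\,dv\,d\sigma,
\ee
and with the following properties:
\begin{itemize}
\item[$(i)$] $G_2=0$ for $z\leq z_0$, for some $z_0>0$.
\item[$(ii)$] $G_3$ has compact support.
\item[$(iii)$] Some linear combination of $G_1$ and $G_2$ is conical.
\end{itemize}
\end{proposition}

\proof Let $\zeta$ be given by Proposition \ref{prop:seed}, and let $Z$ be the ruled family in part $(i)$ of that result. Set
$$
k=(1+N)/2,\qquad w=2y-\re Z.
$$
Then (\ref{eq:kw}) holds with $r=\gamma/2$. Condition $(a)$ is satisfied, with $\Gamma$ an arc of the graph $y=\re f(x)/2$. Condition $(b)$ holds because $N\neq-1$, and $(c)$ holds with $k=1$. We apply Lemma \ref{le:crease} and continue the crease along two bands. This gives a flat map, again denoted by $\zeta$, on
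$$
\Omega=\{y\geq\re f(x)/2-\epsilon\},
$$
where $\epsilon>0$ does not depend on $\delta$. From now on $\Gamma$ denotes the whole graph.

The bending direction beyond the crease is $-e^{-i\a}N=i$, and $\re(1/\bar k)=1$. Therefore $\re\zeta=2y+c_0$ for a constant $c_0$ at all points more than $O(\delta)$ below $\Gamma$. Moreover, $\im\zeta$ has compact support in $\Omega$. Replace $\zeta$ by $\zeta-2y-c_0$.

Between $\Gamma$ and the line $y=1$ we now have $\zeta=f(x)-2y-c_0$. So there is a companion $(\tau_1,\tau_2)$ of $\zeta$ on $\Omega$ that is given in this region by
$$
\tau_1=\frac12\int_0^x|f'|^2,\qquad \tau_2=2y-2\re f(x).
$$
Define
$$
v=x,\qquad z=y+\tau_2/2,\qquad G=(y-\tau_2/2,\ \re\zeta,\ \im\zeta),\qquad\sigma=\tau_1.
$$
Then (\ref{eq:G}) is just (\ref{eq:flat}). The function $z$ vanishes on $\Gamma$, and $z_y=1+|\zeta_y|^2/4$ lies between $1$ and a constant independent of $\delta$. Hence $(v,z)$ maps the subset $\{z\geq-\epsilon\}$ of $\Omega$ diffeomorphically onto a half-plane. For small $\delta$, we have $G_2=0$ wherever $-\epsilon\leq z\leq-\epsilon/2$. Adding $\epsilon$ to $z$, we obtain $(i)$ and $(ii)$.

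Outside a compact set, $\Omega$ is a finite union of regions on which $\zeta=A+\varphi(\ell)$, where $A$ is affine and either $\varphi=0$ or $\ell$ is a linear function that is bounded on the region. On such a region the companion is, up to an affine map,
$$
(dA)^*\varphi(\ell)+\frac12\Big(\int^{\ell}|\varphi'|^2\Big)\nabla\ell.
$$
Thus $\zeta$ and $\tau$ are tame. Since $z_y\geq1$, the map $(v,z)\mapsto(x,y)$ is also tame, hence so is $G$ on $H$.

On $\Omega\cap\{y\leq0\}$ we have $-G_1=b|x|+O(1)$, the function $-G_2$ is bounded below, and $|y|\leq b|x|/2+O(1)$. For $y\geq0$ we have $-G_2\geq2y+b|x|-O(1)$ by Proposition \ref{prop:seed}-$(iii)$, while $G_1$ grows at most linearly. Therefore $-G_1-MG_2$ is conical for large $M$.\qed

\section{Examples in higher dimension}

\begin{proposition}\label{prop:high}
For every $m\geq2$ there exists a flat map $\zeta\colon\R^m\to\R^m$ whose first component is conical and whose last component has compact support.
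\end{proposition}

\proof The map in Proposition \ref{prop:seed} does not depend on $y$ near $y=0$. Hence $(-\re\zeta,\im\zeta)(x,|y|)$ is smooth and flat. By parts $(ii)$ and $(iii)$ of that result, it proves the statement for $m=2$.

Suppose that $\zeta=(z,\Psi,p)\colon\R^m\to\R\times\R^{m-2}\times\R$ has the required properties, and let $\tau$ be a companion. After multiplying $\zeta$ by a small positive number and adding a constant to $z$, we can assume that $z>0$ everywhere and that $z<z_0$ on the support of $p$, with $z_0$ as in Proposition \ref{prop:half}. For $(u,v)\in\R^m\times\R$ define
$$
\tilde\zeta=(G_1,\ G_2+p,\ \Psi,\ G_3)\in\R^{m+1},\qquad\tilde\tau=(\tau,\sigma),
$$
where $G$ and $\sigma$ are evaluated at $(v,z(u))$. The supports of $G_2$ and $p$ are disjoint, so (\ref{eq:G}) gives
\begin{align*}
|d\tilde\zeta|^2&=|dG|^2+|d\Psi|^2+dp^2\\
&=|d\zeta|^2+2\,dv\,d\sigma=2\<du,d\tau\>+2\,dv\,d\sigma.
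\end{align*}
Hence $\tilde\zeta$ is flat. The map $(u,v)\mapsto(v,z(u))$ is proper and tame, and $p$ is bounded and tame. Thus the last component of $\tilde\zeta$ has compact support, and some linear combination of the first two is conical. A rotation of these two components completes the induction.\qed

\section{The main result}

We can now construct the bendings of the great sphere.

\begin{theorem}\label{thm:main}
For every $n\geq2$ there exists a smooth family of isometric immersions $f_t\colon\Sf^n\to\Sf^{2n}$, $t\in\R$, such that:
\begin{itemize}
\item[$(i)$] $f_0$ is the totally geodesic inclusion, and $f_t$ is an embedding for small $|t|$.
\item[$(ii)$] For $t\neq0$ the image of $f_t$ is contained in an open hemisphere. In particular, $f_t$ is not totally geodesic.
\end{itemize}
\end{theorem}

\proof Let $\zeta=(z,\Psi,p)$ be given by Proposition \ref{prop:high} for $m=n+1$, and let $\tau$ be a companion. Translating the origin to a point outside the support of $p$ and subtracting constants, we can assume that $\zeta(0)=0$ and $\tau(0)=0$. For $C\geq0$ set
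$$
\zeta_C=(z-C,\Psi,p),\qquad \phi_C=2\<u,\tau\>-|\zeta_C|^2=\phi_0+2Cz-C^2.
$$
Let $r=|u|$. By (\ref{eq:flat}) we have $2\<u,d\tau(u)\>=|d\zeta(u)|^2$, and hence
\be\label{eq:radial}
\frac{\partial}{\partial r}\left(\frac{\phi_C}{r}\right)=\frac{|\zeta_C-d\zeta(u)|^2}{r^2}.
\ee
Since $\phi_0=O(r^2)$ near the origin, this implies that $\phi_0\geq0$.

Choose $C>\sup|z-dz(u)|$ so large that $\phi_C<0$ on the support of $p$. Then the right-hand side of (\ref{eq:radial}) is positive. Moreover, $\phi_C(0)<0$, and $\phi_C\to+\infty$ at infinity because $z$ is conical. Thus $\phi_C$ has exactly one zero on each ray from the origin, and this zero is simple. So $\Sigma=\{\phi_C=0\}$ is a smooth hypersurface, which $u\mapsto u/|u|$ maps diffeomorphically onto $\Sf^n$. On $\Sigma$ we have $p=0$ and $z\leq C/2$.

Consider on $\Sigma$ the map
$$
X=\big(u,\ \tau,\ (z-C,\Psi)\big)\in\R^{n+1}\times\R^{n+1}\times\R^n.
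$$
Both $X$ and $dX$ are null for the quadratic form $2\<X_1,X_2\>-|X_3|^2$. Then $X$ is also orthogonal to $dX$, and therefore $X/|u|$ and its differential are null as well. This means that the maps
$$
(z-C,\Psi)/|u|\qquad\mbox{and}\qquad\tau/|u|,
$$
regarded as defined on $\Sf^n$, satisfy (\ref{eq:cone}). The first takes values in $\R^n$, and its first component is negative. Proposition \ref{prop:pog} now gives the family $f_t$. Embeddings of a compact manifold form an open set, and no great sphere lies in an open hemisphere, so $(i)$ and $(ii)$ hold.\qed

Recall that, by the theorem of Ferus \cite{ferus}, every isometric immersion $\Sf^n\to\Sf^{n+p}$ with $p\leq n-1$ is totally geodesic. Combining it with Theorem \ref{thm:main}, we obtain a complete answer:

\begin{corollary}
For $n\geq2$ and $p\geq1$, the following assertions are equivalent:
\begin{itemize}
\item[$(i)$] There exists an isometric immersion $\Sf^n\to\Sf^{n+p}$ that is not totally geodesic.
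\item[$(ii)$] The great sphere $\Sf^n\subset\Sf^{n+p}$ admits a smooth bending through isometric embeddings that are not congruent to it.
\item[$(iii)$] $p\geq n$.
\end{itemize}
\end{corollary}

\begin{remark}{\em Our construction relies on cut-off functions. We do not know whether a real analytic isometric immersion $\Sf^n\to\Sf^{2n}$, $n\geq3$, must be totally geodesic.}
\end{remark}

\end{document}
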